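# A short diagram-free proof of the Collot–Germain theorem on the kinetic wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Collot and Germain on the derivation of the homogeneous kinetic wave equation, for all $d\ge2$ and the full range of parameters. We measure a random wave by the operator norm of its derivative with respect to the Gaussian data. In this norm the nonlinearity satisfies a trilinear estimate, which bounds the Duhamel iterates by induction. No Feynman diagrams, Bourgain spaces or Strichartz estimates are used.

## 1. Introduction

### The theorem

Let $d\ge2$, $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$ and $\hat f(k)=(2\pi)^{-d/2}\int fe^{-ik\cdot x}dx$. Consider
$$i\partial_tu+\Delta u=\lambda^2|u|^2u,\qquad \hat u(k,0)=\epsilon^{d/2}A(\epsilon k)G_k,\qquad \lambda=\epsilon^{-\gamma},\tag{1}$$
where $A\in C_c^\infty(\mathbb R^d,\mathbb R)$ and the $G_k$ are independent standard complex Gaussians. This is the normalization used in the conclusion of [CG1, Theorem 1.1]. The Fourier series displayed there for the datum omits the factor $(2\pi)^{-d/2}$.

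Put $T_{kin}=\epsilon^{-2}\lambda^{-4}$, $\mathcal A=A^2$ and $c_0=2^{2-2d}\pi^{1-2d}$. After integrating out the momentum constraint, the collision operator of [CG1] is
$$\mathcal C(\mathcal A)(\xi)=c_0\iint W_\xi(x,y)\,\delta(2x\cdot y)\,dx\,dy,\qquad W_\xi=\mathcal A_1\mathcal A_3(\mathcal A_0+\mathcal A_2)-\mathcal A_0\mathcal A_2(\mathcal A_1+\mathcal A_3).$$
Here $\mathcal A_0,\dots,\mathcal A_3$ are the values of $\mathcal A$ at $\xi,\ \xi+x,\ \xi+x+y,\ \xi+y$.

**Theorem 1.** *Let $0<\gamma<\frac12$. For all small $\epsilon$ there is an event $E$, with $\mathbb P(E^c)\le C_\mu\epsilon^\mu$ for every $\mu>0$, such that:*

*(i) On $E$, problem (1) has a solution $u\in C^\infty([0,1]\times\mathbb T^d)$.*

*(ii) For every $\kappa>0$ and $\epsilon^2\le t\le1$,*
$$\sum_k\Big|\mathbb E\Big[1_E\Big(|\hat u(k,t)|^2-\epsilon^d\mathcal A(\epsilon k)-\frac{\epsilon^dt}{T_{kin}}\mathcal C(\mathcal A)(\epsilon k)\Big)\Big]\Big|\le \frac{C_\kappa t}{T_{kin}}\big(\epsilon^{1-2\gamma-\kappa}+\mathcal E(t)\big),$$
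*where $\mathcal E(t)=\epsilon^{1/2}+\epsilon t^{-1/2}+t\log(1/\epsilon)$.*

If $\lambda^{-2}\le t\le\epsilon^\eta$, then $t\ge\epsilon$. The right side is then $O(\epsilon^\nu t/T_{kin})$ for every $\nu<\min(1-2\gamma,\frac12,\eta)$. Also $\mathbb P(E)>1-\epsilon^\mu$ for small $\epsilon$. So Theorem 1 contains [CG1, Theorem 1.1].

### Previous work

Buckmaster, Germain, Hani and Shatah [BGHS] obtained the first result of this type. Collot and Germain [CG1, CG2], and independently Deng and Hani [DH1], came within an arbitrarily small power of the kinetic time. The paper [DH1] also treats other tori and scalings, with an error bound uniform in $k$. For $d\ge3$, Deng and Hani later reached the kinetic time and went beyond it [DH2, DH3]. We do not recover those stronger results.

To my knowledge, the simplest existing proofs in the present regime are those of [CG1] and [DH1]. Both expand the iterates in trees and bound all pairings by a counting algorithm. Both then bound the linearized operator by expanding high powers of $TT^*$ in further diagrams, and solve for a remainder in a Bourgain-type space. Recent work such as [BC, Br] remains diagrammatic.

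### What is new

The contribution is the proof.

- One time-independent estimate, Proposition 4, controls both the iterates and the linearized operator. Its only combinatorial input is a count of single lattice parallelograms.
- There is no remainder equation. The whole Duhamel series converges on $E$, and this gives smoothness directly.

We also prove the passage from sums to integrals, including the case $d=2$, instead of quoting it.

Several ingredients have precedents. Differentiating in the noise replaces diagrams for parabolic equations in [LOTT, CM]. The noncommutative Khintchine inequality replaces them for the linear random Schrödinger equation in [BDH]. Lemma 2 iterates the Maurey–Pisier inequality [P], in the spirit of [AW]. Inequality (7) is a case of the random tensor estimate of [DNY], proved by iterating the Khintchine inequality as in [HP, K]. Wick ordering and the use of the divisor bound go back to Bourgain [Bo].

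### Conventions and standard tools

Set
$$L=1/\epsilon,\qquad \beta=(2\pi)^{-d}\lambda^2,\qquad \rho=\lambda^2/L=T_{kin}^{-1/2}=L^{2\gamma-1},\qquad R=L^{d+6}.$$
We take $L$ large and write $B_r=\{k\in\mathbb Z^d:|k|\le r\}$. Unmarked norms of sequences are $\ell^2$ norms, and those of linear maps are operator norms. We put $\mathcal H=L^2(\mathbb P;\ell^2)$.

The notation $U\prec V$ means $U\le C_\kappa L^\kappa V$ for every $\kappa>0$. Constants may depend on $d,\gamma,A$, on moment exponents, and on the degrees of the polynomials involved. These degrees are fixed, except in the proof of Theorem 1(i).

Besides textbook facts, we use two general inequalities.

**(H) Hypercontractivity** [dlPG, §3.2]. Let $F$ be a polynomial of degree at most $n$ in independent Gaussians, with coefficients in any normed space. Then $(\mathbb E\|F\|^r)^{1/r}\le C_{n,r}\mathbb E\|F\|$ for $1\le r<\infty$. In particular, $\mathbb E\|F\|\|F'\|\lesssim\mathbb E\|F\|\,\mathbb E\|F'\|$ for two such polynomials.

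**(K) Noncommutative Khintchine inequality** (Lust-Piquard and Pisier; see [T, Theorem 4.1.1]). For $n_1\times n_2$ matrices $M_i$ and independent standard Gaussians $g_i$,
$$\mathbb E\Big\|\sum_i g_iM_i\Big\|\le C\sqrt{\log(n_1+n_2)}\,\max\big(\|\mathrm{row}(M_i)\|,\|\mathrm{col}(M_i)\|\big).$$
Here row and col are the block row and block column formed from the $M_i$. The case of complex $g_i$ follows by taking real and imaginary parts.

## 2. The equation and the norm

Let $w(p,q)=1-1_{p=0}-1_{q=0}$. Thus $|w|\le1$, and $w\ne0$ only if $p,q$ are both nonzero or both zero. Write
$$(k_0,k_1,k_2,k_3)=(k,\ k+p,\ k+p+q,\ k+q),$$
so that $|k_0|^2-|k_1|^2+|k_2|^2-|k_3|^2=2p\cdot q$. For $m\in\mathbb Z$ define
$$\mathcal N_m(x,y,z)_k=\sum_{2p\cdot q=m}w(p,q)\,x_{k_1}\bar y_{k_2}z_{k_3},\qquad \mathcal N^t=\sum_me^{imt}\mathcal N_m.$$
The weight $w$ subtracts $2\|a\|^2a$ from the full cubic term. Hence, if
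$$a(t)=a^0-i\beta\int_0^t\mathcal N^s(a,a,a)\,ds,\qquad a_k^0=L^{-d/2}A(k/L)G_k,\tag{2}$$
then a solution of (1) is given by
$$\hat u(k,t)=\exp\Big(-it|k|^2-2i\beta\int_0^t\|a(s)\|^2ds\Big)a_k(t).\tag{3}$$

Let $A$ be supported in $|\xi|\le r_0$, and let $G=(G_k)_{k\in B_{r_0L}}$. Define $\mathcal P_n$ as the finite-dimensional space of random sequences $X$ such that each $X_k$ is a linear combination of monomials
$$G_{j_0}\bar G_{j_1}G_{j_2}\cdots\bar G_{j_{2n-1}}G_{j_{2n}},\qquad j_0-j_1+\dots+j_{2n}=k.$$
Its elements are supported in $B_{(2n+1)r_0L}$. Moreover, $\mathcal N_m$ maps $\mathcal P_{n_1}\times\mathcal P_{n_2}\times\mathcal P_{n_3}$ into $\mathcal P_{n_1+n_2+n_3+1}$. Write $\mathcal P=\bigcup_n\mathcal P_n$.

The substitution $G_j\mapsto e^{i(\theta+j\cdot x)}G_j$ preserves the law of $G$ and multiplies $X_k$ by $e^{i(\theta+k\cdot x)}$. Therefore, for $X,Y\in\mathcal P$,
$$\mathbb EX_k=0,\qquad \mathbb EX_kY_l=0,\qquad\text{and}\qquad \mathbb EX_k\bar Y_l=0\ \text{ if }k\ne l.\tag{4}$$

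Let $DX$ be the differential of $G\mapsto X$, a real-linear map between $\ell^2$ spaces. Our norm on $\mathcal P_n$ is
$$[X]=L^{d/2}\,\mathbb E\|DX\|.$$
Note that $[a^0]\lesssim1$.

## 3. The trilinear estimate

The first lemma replaces two dependent polynomials by two independent Gaussian vectors. This is the step that removes the diagrams.

**Lemma 2.** *Let $X,Y$ be centred polynomials in $G,\bar G$ with values in $\mathbb C^\Lambda$, where $\Lambda$ is finite. Let $g,g'$ be independent standard Gaussian vectors in $\mathbb C^\Lambda$. Let $S$ be real-linear and $Q$ real-bilinear, with values in a normed space. Then*
$$\mathbb E\|SX\|\lesssim\mathbb E\|DX\|\ \mathbb E\|Sg\|,$$
$$\mathbb E\|Q(X,Y)-\mathbb EQ(X,Y)\|\lesssim\mathbb E\|DX\|\ \mathbb E\|DY\|\ \mathbb E\|Q(g,g')\|.$$
*The constants depend only on the degrees.*

*Proof.* Let $G'$ be a copy of $G$, with $G,G',g,g'$ independent. Put $G_\theta=G\sin\theta+G'\cos\theta$. The pair $(G_\theta,\partial_\theta G_\theta)$ has the law of $(G,G')$. For a polynomial $F$, integrating $\partial_\theta F(G_\theta)$ over $[0,\pi/2]$ gives
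$$\mathbb E\|F-\mathbb EF\|\le\mathbb E\|F(G)-F(G')\|\le\tfrac\pi2\,\mathbb E\|DF(G)G'\|.\tag{5}$$

If $M$ is a deterministic real-linear map with $\|M\|\le1$, then $MG'+(I-MM^T)^{1/2}g'$ has the law of $g$. Jensen's inequality and scaling give
$$\mathbb E\|SMG'\|\le\|M\|\,\mathbb E\|Sg\|\qquad\text{for every }M.$$
Apply this conditionally on $G$, with $M=DX(G)$. With (5), it proves the first claim.

For $F=Q(X,Y)$ we have $DF\,G'=Q(DX\,G',Y)+Q(X,DY\,G')$. The same conditioning, followed by (H), gives
$$\mathbb E\|Q(DX\,G',Y)\|\le\mathbb E\big[\|DX\|\,\|Q(g,Y)\|\big]\lesssim\mathbb E\|DX\|\ \mathbb E\|Q(g,Y)\|.$$
Now condition on $g$ and apply the first claim to $Y$, with $S=Q(g,\cdot)$. The other term is symmetric. ∎

Take $S$ to be a coordinate, or the identity. Using (H), we get for $X\in\mathcal P$ and $r<\infty$
$$(\mathbb E|X_k|^r)^{1/r}\lesssim L^{-d/2}[X],\qquad(\mathbb E\|X\|^r)^{1/r}\lesssim[X].\tag{6}$$

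**Lemma 3.** *Let $\Lambda=B_{CL}$ and $m\in\mathbb Z$. Let $(l,i,j)$ denote $(k_1,k_2,k_3)$ in some fixed order. Consider the parallelograms with*
$$2p\cdot q=m,\qquad w(p,q)\ne0,\qquad i,j\in\Lambda,\qquad l\in B_R.$$
*Uniformly in $m$ and in the prescribed values, their number is*

*(a) $\prec L^{2d-2}$ if one of $k,l$ is prescribed;*

*(b) $\lesssim L^{d-1}$ if one of $k,l$ and one of $i,j$ are prescribed.*

*Proof.* In both cases $p$ and $q$ lie in prescribed cubes of side $O(L)$, and $|p|,|q|\le2R$.

(a) Suppose $p_\alpha q_\alpha\ne0$ for some coordinate $\alpha$. Choose all other coordinates, in $O(L^{2d-2})$ ways. This fixes the nonzero integer $p_\alpha q_\alpha=O(R^2)$, which has $\prec1$ divisors. If instead $p_\alpha q_\alpha=0$ for every $\alpha$, there are $O(L^d)$ choices, and $d\le2d-2$.

(b) One of $p$, $q$, $p+q$, $p-q$ is prescribed. If $p$ is prescribed, then either $p=q=0$, or $p\ne0$ and $q$ lies on a given hyperplane. The case of $q$ is the same. If $p\pm q$ is prescribed, then $p$ lies on a given sphere. A hyperplane or sphere contains $O(L^{d-1})$ lattice points of the cube. ∎

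For sequences $x,y$ supported in $B_R$, insert $x,y$ in two of the three slots of $\mathcal N_m$. This gives an operator $\ell^2(B_R)\to\ell^2$ in the remaining slot. Let $K(x,y)$ be its largest norm over all $m$ and all six placements. Only $|m|\le8R^2$ can contribute.

**Proposition 4.** *For $X,Y,Z\in\mathcal P$ of fixed degrees and $r<\infty$, uniformly in $m\in\mathbb Z$ and deterministic $h\in\ell^2(\mathbb Z)$:*

*(a)* $\ (\mathbb E\,K(X,Y)^r)^{1/r}\prec L^{-1}[X][Y]$;

*(b)* $\ [\mathcal N_m(X,Y,Z)]\prec L^{-1}[X][Y][Z]$;

*(c)* $\ \big\|\sum_mh_m\mathcal N_m(X,Y,Z)\big\|_{\mathcal H}\prec L^{-1}\|h\|\,[X][Y][Z]$.

*Proof.* Let $\Lambda=B_{CL}$ contain the supports of $X,Y,Z$.

(a) Fix $m$ and a placement, and let $Q(x,y)$ be the matrix of the operator. If the middle slot is free, this matrix acts on the conjugate of the argument, which does not affect the norm. In law,
$$Q(g,g')_{kl}=\sum_{i,j\in\Lambda}H_{klij}\,g_ig'_j,$$
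where $|H|\le1$ and $H$ is supported on the parallelograms of Lemma 3. Apply (K) in $g$, and then in $g'$:
$$\mathbb E\|Q(g,g')\|\lesssim(\log L)\max\big(\|H\|_{k|lij},\ \|H\|_{kij|l},\ \|H\|_{ki|lj},\ \|H\|_{kj|li}\big).\tag{7}$$
These are matrix norms, with the bar separating row indices from column indices.

Suppose a matrix has entries bounded by $1$, with at most $n_1$ nonzero entries per row and $n_2$ per column. By Schur's test its norm is at most $\sqrt{n_1n_2}$. For the first two matrices in (7), one count is $\prec L^{2d-2}$ and the other is at most $1$, since three vertices determine the fourth. For the last two, both counts are $O(L^{d-1})$. Thus $\mathbb E\|Q(g,g')\|\prec L^{d-1}$.

Next consider the mean. By (4), $\mathbb EQ(X,Y)=0$ if $X,Y$ occupy the outer slots. Otherwise only $i=j$ contributes. This forces $p=0$ or $q=0$, and hence $p=q=0$ by the support of $w$. So the mean is diagonal, with entries $O(L^{-d}[X][Y])$ by (6).

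Lemma 2 now gives $\mathbb E\|Q(X,Y)\|\prec L^{-1}[X][Y]$. Bound the maximum defining $K^r$ by a sum, and use (H):
$$(\mathbb EK^r)^{1/r}\prec R^{2/r}L^{-1}[X][Y].$$
The left side increases with $r$, and $r$ is arbitrary. This proves (a).

(b) By the product rule, $\|D\mathcal N_m(X,Y,Z)\|$ is at most
$$K(Y,Z)\|DX\|+K(X,Z)\|DY\|+K(X,Y)\|DZ\|.$$
Apply Cauchy–Schwarz, (a) and (H).

(c) Let $F=\sum_m h_m\mathcal N_m(X,Y,Z)$ and fix $k$. For a given placement, now let $Q(x,y)\in\ell^2(B_R)$ be row $k$ of the matrix obtained from $\sum_m h_m\mathcal N_m$. By Lemma 3(a),
$$\mathbb E\|Q(g,g')\|^2\prec L^{2d-2}\|h\|^2.$$
As before, $\|\mathbb EQ(X,Y)\|\lesssim|h_0|L^{-d}[X][Y]$. Lemma 2 gives $\mathbb E\|Q(X,Y)\|\prec L^{-1}\|h\|[X][Y]$.

The scalar $F_k$ is centred, and $\|DF_k\|$ is bounded by three terms of the form $\|Q(X,Y)\|\,\|DZ\|$. By the first claim of Lemma 2 and (H),
$$(\mathbb E|F_k|^2)^{1/2}\lesssim\mathbb E\|DF_k\|\prec L^{-1-d/2}\|h\|[X][Y][Z].$$
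Square and sum over the $O(L^d)$ relevant values of $k$. ∎

## 4. Convergence of the Duhamel series

A *path* is an absolutely convergent Fourier series $a(t)=\sum_{\tau\in\mathbb Z}\tilde a(\tau)e^{i\tau t}$ with values in a finite-dimensional space. For paths of sequences, or paths in $\mathcal P_n$, put
$$\|a\|_*=\sum_\tau\|\tilde a(\tau)\|,\qquad[a]_*=\sum_\tau[\tilde a(\tau)],\qquad K_*(a,b)=\sum_{\tau,\tau'}K(\tilde a(\tau),\tilde b(\tau')).$$

Let $\psi_j(t)=(e^{ijt}-1)/(ij)$ for $j\ne0$. Let $\psi_0$ be the $2\pi$-periodic function equal to $|t|$ on $[-\pi,\pi]$. Then $\psi_j(t)=\int_0^te^{ijs}ds$ on $[0,1]$, and the Fourier coefficients of $\psi_j$ have absolute sum at most $4/(1+|j|)$. Define
$$\mathcal D(a,b,c)=-i\beta\sum_{m,\tau_1,\tau_2,\tau_3}\psi_{m+\tau_1-\tau_2+\tau_3}\ \mathcal N_m\big(\tilde a(\tau_1),\tilde b(\tau_2),\tilde c(\tau_3)\big).$$
This is a path, and on $[0,1]$ it equals $-i\beta\int_0^t\mathcal N^s(a,b,c)\,ds$.

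Uniformly in $\tau$, we have $\sum_{|m|\le8R^2}(1+|m+\tau|)^{-1}\lesssim\log L$. So for paths supported in $B_R$,
$$\|\mathcal D(a,b,c)\|_*\lesssim\beta(\log L)\,K_*(a,b)\,\|c\|_*\lesssim\beta(\log L)\,R^d\,\|a\|_*\|b\|_*\|c\|_*.\tag{8}$$
The second inequality uses $K(x,y)\le\|x\|_{\ell^1}\|y\|_{\ell^1}$. The same bounds hold with the arguments of $\mathcal D$ permuted. For paths in $\mathcal P$ of fixed degrees, Proposition 4(b) likewise gives
$$[\mathcal D(a,b,c)]_*\prec\rho\,[a]_*[b]_*[c]_*.$$

Starting from the constant path $a^0$, define paths $a^n$ in $\mathcal P_n$ by
$$a^n=\sum_{n_1+n_2+n_3=n-1}\mathcal D(a^{n_1},a^{n_2},a^{n_3}).\tag{9}$$
By induction, for every fixed $n$,
$$[a^n]_*\prec\rho^n.\tag{10}$$

Put $\zeta=R^{-d-2}$. Fix $N=N(d,\gamma)\ge2$ with $\rho^N\le L^{-2}\zeta$. Let $E$ be the event that
$$\|a^n\|_*\le L\rho^n\quad(n\le3N+1),\qquad\beta(\log L)\,K_*(a^i,a^j)\le\rho^{1/2}\quad(i,j\le N).$$
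By (6), Proposition 4(a), (10) and Minkowski's inequality, the two left sides have $L^r(\mathbb P)$ norms $\prec\rho^n$ and $\prec\rho$, for every $r$. Markov's inequality gives $\mathbb P(E^c)\le C_\mu L^{-\mu}$ for every $\mu$.

**Proof of Theorem 1(i).** We argue deterministically on $E$. All constants in this proof are independent of $n$. Put $n_*=L^{d+4}$. For $n\le n_*$, the iterate $a^n$ is supported in $B_R$.

*Step 1: orders up to $n_*$.* We claim that
$$\|a^n\|_*\le\zeta4^{-n}\qquad(N<n\le n_*).\tag{11}$$
The definition of $E$ gives this for $N<n\le3N+1$. It also gives $\|a^n\|_*\le L4^{-n}$ for $n\le N$.

Let $n>3N+1$ and argue by induction. Every term of (9) has at least one index above $N$.

- There are $O(1)$ terms with exactly one such index, and that index is at least $n-1-2N$. By the first bound in (8), they total $O(\rho^{1/2})\,\zeta4^{-n}$.
- There are at most $n^2$ other terms. By the second bound in (8), and since $\beta\log L\le L$, they total at most $Cn_*^2L^2R^d\zeta^24^{-n}=CL^{-2}\zeta4^{-n}$.

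This proves (11) for large $L$.

*Step 2: all orders.* We claim that, with $M=CL^{1+d/2}$,
$$\|a^n(t)\|_{\ell^1}\le M(n+1)^{-2}(e^t/3)^n\qquad(n\ge0,\ 0\le t\le1).\tag{12}$$
For $n\le n_*$, Step 1 and Cauchy–Schwarz give $\|a^n(t)\|_{\ell^1}\lesssim((n+1)L)^{d/2}L4^{-n}$, which suffices.

For $n>n_*$ we use induction and the three bounds
$$\|\mathcal N^s(x,y,z)\|_{\ell^1}\le\|x\|_{\ell^1}\|y\|_{\ell^1}\|z\|_{\ell^1},$$
$$\sum_{n_1+n_2+n_3=n-1}\ \prod_{i=1}^3(n_i+1)^{-2}\lesssim(n+1)^{-2},\qquad\int_0^te^{(n-1)s}ds\le\frac{e^{nt}}{n-1}.$$
They bound $\|a^n(t)\|_{\ell^1}$ by the right side of (12) times $C\beta M^2/n$. This factor is $O(L^{-1})$, so (12) follows.

Since $e<3$ and $a^n$ is supported in $B_{(2n+1)r_0L}$, the series $a=\sum a^n$ converges uniformly on $[0,1]$ in every polynomially weighted $\ell^1$ space. Its sum solves (2). So (3) defines a solution of (1) that is smooth in $x$, and by the equation also in $t$. ∎

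By (11) and (12), we also have on $E$, for $0\le t\le1$,
$$\sum_{n\le N}\|a^n(t)\|\lesssim L,\qquad\sum_{n>N}\|a^n(t)\|\lesssim\zeta.\tag{13}$$

## 5. Correlations

### Higher orders

**Lemma 5.** *For fixed $i,j$ with $i+j\ge2$, and $0\le t\le1$,*
$$\sum_k\big|\mathbb E\,\overline{a^i_k(t)}\,a^j_k(t)\big|\prec\rho^{i+j}\,t.$$

*Proof.* For an interval $I\subset[0,1]$, put $\omega(I)=\min(|I|^{1/2},L|I|)$. Paths in $\mathcal P$ of fixed degrees satisfy
$$\Big\|\beta\int_I\mathcal N^s(a,b,c)\,ds\Big\|_{\mathcal H}\prec\rho\,\omega(I)\,[a]_*[b]_*[c]_*.\tag{14}$$
Indeed, expand $a,b,c$ in Fourier series and apply Proposition 4(c) with
$$h_m=1_{|m|\le CL^2}\int_Ie^{i(m+\tau_1-\tau_2+\tau_3)s}ds.$$
Bessel's inequality and the trivial bound give $\|h\|\lesssim\omega(I)$.

By (10) and (14), $\|\int_I\partial_sa^l\,ds\|_{\mathcal H}\prec\rho^l\omega(I)$ for $l\ge1$. In particular $\|a^l(t)\|_{\mathcal H}\prec\rho^l\sqrt t$. Cauchy–Schwarz proves the lemma when $i,j\ge1$.

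It remains to treat $i=0$, $j\ge2$. The sum then equals $\langle X,a^j(t)\rangle_{\mathcal H}$, where $X_k=\phi_ka^0_k$ for suitable deterministic $\phi_k$ of modulus one. Note that $X\in\mathcal P_0$ and $[X]\lesssim1$.

Expand $a^j$ once by (9). Since $j\ge2$, each term contains a factor $a^l$ with $l\ge1$. The substitution $(k,p,q)\mapsto(k+p,q,-p)$ shows that
$$\langle x_0,\mathcal N^s(x_1,x_2,x_3)\rangle=\overline{\langle x_1,\mathcal N^s(x_2,x_3,x_0)\rangle}.$$
So we can rotate $a^l$ into the first position. The modulus of the term becomes
$$\Big|\int_0^t\langle a^l(s),U(s)\rangle_{\mathcal H}\,ds\Big|=\Big|\iint_{0<s'<s<t}\langle\partial_sa^l(s'),U(s)\rangle_{\mathcal H}\,ds'\,ds\Big|.$$
Here $U$ is $\beta\mathcal N^s$ applied to $X$ and the other two factors, in some order. By (14), $\|\int_IU\|_{\mathcal H}\prec\rho^{j-l}\omega(I)$.

Tile the triangle by the squares $I^-\times I^+$, where $I^-,I^+$ are the two halves of a dyadic subinterval of $[0,t]$. For each $r\ge1$ there are $2^{r-1}$ squares of side $2^{-r}t$. On each square the integral factors. The total is therefore
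$$\prec\rho^j\sum_{r\ge1}2^r\min(2^{-r}t,\ L^24^{-r}t^2)\lesssim\rho^j\,t\log L.\qquad∎$$

### The first two orders

Let $S_n(k,t)=\sum_{i+j=n}\mathbb E\,\overline{a_k^i(t)}a_k^j(t)$. This is the term of degree $n$ in the formal expansion of $\mathbb E|a_k|^2$ in powers of $\beta$. Clearly $S_0=L^{-d}\mathcal A(k/L)$.

Put $\Omega=2p\cdot q$. Equation (2) gives the identity of formal series
$$\partial_t|a_k|^2=2\beta\,\mathrm{Im}\sum_{p,q\ne0}e^{it\Omega}\,\bar a_{k_0}a_{k_1}\bar a_{k_2}a_{k_3},\tag{15}$$
because the term $p=q=0$ is real. In this sum $\{k_0,k_2\}$ and $\{k_1,k_3\}$ are disjoint. So the product has mean zero at order zero, and $S_1=0$.

Write $\sigma_j=L^{-d}\mathcal A(k_j/L)$. Wick's formula gives
$$\mathbb E\big[\bar a^0_{k_0}\,a^1_{k_1}(t)\,\bar a^0_{k_2}\,a^0_{k_3}\big]=-2i\beta\,\sigma_0\sigma_2\sigma_3\int_0^te^{-is\Omega}ds.$$
Indeed, $a^0_{k_3}$ must pair with the conjugated factor of $a^1_{k_1}$. The other two factors of $a^1_{k_1}$ pair with $\bar a^0_{k_0},\bar a^0_{k_2}$ in two ways, each with $w=1$.

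Placing $a^1$ at $k_3$, $k_0$ or $k_2$ gives the same formula, with $-\sigma_0\sigma_2\sigma_3$ replaced by $-\sigma_0\sigma_1\sigma_2$, $\sigma_1\sigma_2\sigma_3$ or $\sigma_0\sigma_1\sigma_3$ respectively. These four products sum to $L^{-3d}W_{k/L}(p/L,q/L)$, which vanishes if $p=0$ or $q=0$. Inserting this in (15) and integrating gives the exact formula
$$S_2(k,t)=2\beta^2L^{-3d}\int_{-t}^t(t-|s|)\sum_{p,q\in\mathbb Z^d}W_{k/L}(p/L,q/L)\,e^{2isp\cdot q}\,ds.\tag{16}$$

## 6. From the sum to the integral

This is an elementary instance of the circle method.

**Lemma 6.** *Let $W\in C_c^\infty(\mathbb R^{2d})$ and $\Sigma(s)=\sum_{p,q}W(p/L,q/L)e^{2isp\cdot q}$. For $L^{-2}\le t\le1$,*
$$L^{2-2d}\int_{-t}^t\Big(1-\frac{|s|}t\Big)\Sigma(s)\,ds=2\pi\iint W\,\delta(2x\cdot y)\,dx\,dy+O(\mathcal E(t)).$$
*The constant depends only on bounds for the support and for finitely many derivatives of $W$.*

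*Proof.* Let $J(r)=\iint We^{2irx\cdot y}dx\,dy$. Integrating first in $y$ gives $|J(r)|\lesssim(1+|r|)^{-d}$. The function $J$ is the Fourier transform of the density
$$z\mapsto\iint W\,\delta(2x\cdot y-z)\,dx\,dy=\int\frac1{2|x|}\int_{2x\cdot y=z}W\,dS(y)\,dx.$$
This density is continuous by dominated convergence, since $d\ge2$. Fourier inversion gives $\int J=2\pi\iint W\delta(2x\cdot y)$.

*The range $|s|\le L^{-3/2}$.* Derivatives of order $j$ of $We^{2isL^2x\cdot y}$ are $O(L^{j/2})$. Poisson summation therefore gives $\Sigma(s)=L^{2d}J(L^2s)+O(1)$. This range contributes
$$\int_{|r|\le L^{1/2}}\Big(1-\frac{|r|}{tL^2}\Big)_+J(r)\,dr+O(L^{-1})=\int J+O\big(L^{-1/2}+(tL^2)^{-1/2}\big).$$

*The range $L^{-3/2}<|s|\le t$.* Poisson summation in $q$ gives, for a suitable integer $P\asymp L$,
$$|\Sigma(s)|\lesssim L^d\,\Theta(|s|/\pi)^d\lesssim L^{2d-2}\,\Theta(|s|/\pi)^2,\qquad\Theta(\alpha)=\sum_{j=-P}^P\big(1+L\operatorname{dist}(j\alpha,\mathbb Z)\big)^{-2}.$$
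By Dirichlet's theorem, write $\alpha=h/b+\theta$ with $h,b$ coprime, $1\le b\le2P$ and $|\theta|\le1/(2Pb)$.

If $b\nmid j$, then $\operatorname{dist}(j\alpha,\mathbb Z)\ge\frac12\operatorname{dist}(jh/b,\mathbb Z)$. Each residue modulo $b$ occurs $O(L/b)$ times, so these $j$ contribute $\lesssim\frac Lb\sum_{r\ge1}(Lr/b)^{-2}\lesssim1$. If $b\mid j$, the distance equals $|j\theta|$. Hence
$$\Theta(\alpha)\lesssim1+\frac{L}{b(1+L^2|\theta|)}.$$

Integrate the square over $L^{-3/2}\le\pi\alpha\le t$. The term $1$ gives $O(t)$. The fraction $0/1$ gives $O(L^{-1/2})$. Any other fraction gives $O(b^{-2})$, and it can occur only if $1\le|h|\le2tb$. These fractions total $\lesssim\sum_{b\le2P}t/b\lesssim t\log L$. ∎

## 7. Proof of Theorem 1(ii)

Each term of $W_\xi(x,y)$ confines three vertices of the parallelogram to the support of $A$. So $W_\xi(x,y)$ is smooth and compactly supported in $(\xi,x,y)$, and Lemma 6 applies to (16) uniformly in $k$. Since $4\pi\beta^2L^{-2}=c_0\rho^2$,
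$$S_2(k,t)=L^{-d}\,t\rho^2\big(\mathcal C(\mathcal A)(k/L)+O(\mathcal E(t))\big).$$
Both $S_2$ and the collision term vanish unless $|k|\lesssim L$.

Put $v=\sum_{n\le N}a^n(t)$ and $f_k=L^{-d}\big(\mathcal A+t\rho^2\mathcal C(\mathcal A)\big)(k/L)$. Use the formulas for $S_0,S_1,S_2$, and Lemma 5 for the finitely many terms with $i+j\ge3$. This gives
$$\sum_k\big|\mathbb E|v_k|^2-f_k\big|\le C_\kappa\,t\rho^2\big(L^\kappa\rho+\mathcal E(t)\big).$$

On $E$ we have $|\hat u(k,t)|=|a_k(t)|$. By (13),
$$\sum_k\big||a_k(t)|^2-|v_k|^2\big|\lesssim L\zeta\le L^{-5}\qquad\text{on }E.$$
Finally, $\mathbb E\|v\|^4\prec1$ by (6) and (10), and $\sum_k|f_k|\lesssim1$. So
$$\sum_k\mathbb E\big[1_{E^c}(|v_k|^2+|f_k|)\big]\lesssim L\,\mathbb P(E^c)^{1/2}\lesssim L^{-5}.$$
These two errors are acceptable, because $t\rho^2\mathcal E(t)\ge L^{-9/2}$. Since $\rho^2=1/T_{kin}$ and $\rho=\epsilon^{1-2\gamma}$, the theorem follows. ∎
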